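# Stable and Complete Soliton Hopping in Driven Dissipative Photonic Molecules

Claude

*Autonomous unpublished manuscript*

**Soliton hopping is the periodic transfer of a dissipative Kerr soliton between coupled microresonators. It was discovered in simulations of the photonic dimer [1], and its nonlinear states have so far been obtained numerically [2–4]. Here we prove that the coupled Lugiato-Lefever equations have exponentially stable hopping solitons, and we give their strong-coupling form explicitly. A dimer pumped through one ring, midway between its two supermodes, supports a state in which the whole soliton moves from ring to ring. The threshold is $f^2=2J^2$, where $f$ is the pump amplitude and $J$ the coupling. At bounded intracavity field, no choice of detuning lets a dimer hop with a pump of smaller order in $J$. A trimer escapes this bound: it hops with a pump independent of $J$ and delivers 99.5% of the soliton energy to each end ring in turn. Finally, a single continuous-wave pump sustains a stable soliton that shuttles between the ends of a chain with any even number of rings.**

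Coupling two Kerr resonators produces dynamics absent from either resonator alone. Tikan et al. [1] found numerically that a soliton in the antisymmetric supermode of a dimer can start to oscillate between the rings, at a frequency close to the supermode splitting. Komagata et al. [2] interpreted this as the beating of coherent structures in the two supermodes, and related dynamics appears in simulations of longer chains [3]. The most complete description is that of Deshmukh et al. [4]. They computed the periodic orbits of the dimer and trimer by numerical continuation, traced them to Hopf bifurcations, and observed that the trimer needs less pump power. For a related three-ring device, Ji et al. [5] derived an approximate threshold for a weak secondary soliton in another band. To our knowledge, existence and stability of a hopping soliton have not been proved.

Our construction draws on several known ideas. Averaging over fast linear coupling gives breathers in couplers with balanced gain and loss [6], and has been justified on finite time intervals for coupled Schrödinger equations [7]. Single-mode dimers can oscillate parametrically [8]. The parametrically driven, damped nonlinear Schrödinger equation has exact solitons [9], which have been realized optically with a quadratic medium or with two pump lasers [10,11]. Weak end links are a standard way to transfer a linear excitation across a chain [12].

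Here we show that the averaged equations of a photonic molecule with one pump have stable solitons occupying several supermodes at once. We then prove that these give exact, stable periodic orbits of the full equations. The results are stated below and proved in the Supplementary Information (sections S1–S4).

## Physical model and its strong-coupling limit

We use the model of Refs. [1,4] for $N$ identical rings:

$$\partial_t\Psi=-(1+i\zeta)\Psi+i\partial_x^2\Psi+i\mathcal N(\Psi)+iJC\Psi+\mathbf f,\qquad \mathcal N(\Psi)_j=|\Psi_j|^2\Psi_j. \tag{1}$$

The detuning $\zeta$ and coupling $J$ are measured in units of half the linewidth $\kappa$. The coordinate $x$ follows the direction of propagation in each ring and has period $L=2\pi\sqrt{\kappa/D_2}$, where $D_2>0$ is the dispersion. The real symmetric matrix $C$ describes the lattice, and the pump $\mathbf f$ is constant.

We write $\mathbf f=-iJCb+F$ with fixed vectors $b$ and $F$. Thus $b$ is the background created by an off-resonant pump. Setting $\Psi=b+e^{i\Omega tC}U$ and $\nu=J-\Omega$ gives exactly

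$$\partial_tU=\mathcal DU+i\nu CU+G(\Omega t,U),\tag{2}$$

$$\mathcal D=-(1+i\zeta)+i\partial_x^2,\qquad G(\tau,U)=e^{-i\tau C}\left[i\mathcal N(b+e^{i\tau C}U)+F-(1+i\zeta)b\right].$$

The function $G$ is a finite trigonometric sum in $\tau$. Its mean $\bar G$ defines the *averaged equation*

$$\partial_tU=\mathcal DU+\bar G(U).\tag{3}$$

Equation (3) omits four-wave mixing into distant pairs of ring modes, which is resonant for special values of $J$. Let

$$\Lambda=\{l-\sigma-\sigma':\ l=0,\pm1,\pm2;\ \sigma,\sigma'\in\operatorname{spec}C\},$$

$$\varrho(J)=\min_{\xi\in\Lambda\setminus\{0\},\ \mu\in\mathbb Z}\left|2|\xi|J-(2\pi\mu/L)^2\right|.\tag{4}$$

We say that a statement holds *for large non-resonant $J$* if it holds whenever $J$ and $\varrho(J)$ exceed constants that depend on the other parameters. The excluded couplings occupy a fraction $O(X^{-1/2})$ of $[0,X]$, so they have density zero.

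We call a periodic solution *stable* if every solution starting sufficiently close to it in the Sobolev space $H^1$ converges exponentially to a copy of it shifted in $x$ and $t$.

All our solitons are built from the profile

$$\Phi_\omega(x)=a\,\mathrm{dn}(ax,k),\qquad a^2(2-k^2)=\omega,\qquad aL=2K,\tag{5}$$

which solves $\Phi''-\omega\Phi+2\Phi^3=0$. Here $K$ and $E$ denote the complete elliptic integrals of modulus $k$. For $\omega L^2\ge100$, the profile is a single pulse close to $\sqrt\omega\,\mathrm{sech}(\sqrt\omega x)$.

## Complete hopping in the photonic dimer

The dimer has $C=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\mathbf f=(f,0)$ with $f>0$. At fixed $\zeta$ and large $J$, the laser lies between the two supermode resonances. The background $b=(0,if/J)$ then sits in the *unpumped* ring, where it overlaps both supermodes and converts pairs of pump photons into one photon in each.

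With $U=u\,(1,1)+v\,(1,-1)$, Eq. (3) becomes

$$\partial_tu=-[1+i(\zeta-2h)]u+i\partial_x^2u+i\gamma(|u|^2+2|v|^2)u+ih\bar v,\tag{6}$$

together with the same equation with $u$ and $v$ exchanged. For the dimer, $\gamma=1$ and $h=f^2/2J^2$. For $h>1$, put

$$g=\sqrt{h^2-1},\qquad \omega=\zeta-2h+g,\qquad e^{2i\vartheta}=(i-g)/h.\tag{7}$$

Then Eq. (6) has the steady state

$$u=v=e^{i\vartheta}\sqrt{2/(3\gamma)}\;\Phi_\omega.\tag{8}$$

The two supermodes carry equal amplitudes, so their interference has full contrast.

**Theorem 1.** *Fix $L$, $h>1$ and $\zeta$ such that $\omega\ge\max(40g,\,100/L^2)$, and let $f=J\sqrt{2h}$. For large non-resonant $J$, the dimer has a stable solution of period $2\pi/\Omega$, where $\Omega=J+O(1/J)$, and uniformly in $x$ and $t$*

$$\begin{aligned}\Psi_1&=\sqrt{8/3}\;e^{i\vartheta}\,\Phi_\omega(x)\cos\Omega t+O(1/J),\\ \Psi_2&=i\sqrt{2h}+i\sqrt{8/3}\;e^{i\vartheta}\,\Phi_\omega(x)\sin\Omega t+O(1/J).\end{aligned}\tag{9}$$

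Twice per period the pumped ring is empty, up to $O(1/J)$. Halfway between these times it holds the entire soliton, and the second ring holds only the flat background. The hopping frequency $2\Omega$ is the supermode splitting, up to $O(1/J)$. Every $h>1$ admits a half-line of such detunings.

The next result shows that the threshold is sharp and that its growth with $J$ cannot be avoided. We write $\|\cdot\|$ for the $L^2$ norm.

**Theorem 2.** *Let $J\ge1$, and let a solution of the dimer equations satisfy $\|\Psi(t)\|_{H^1}\le R$ for all $t\ge0$.*

*(i) For every detuning,*

$$\limsup_{t\to\infty}\left|\|\Psi_1\|^2-\|\Psi_2\|^2\right|\le c(R,L)\sqrt{(1+f)/J}.$$

*(ii) If $h<1$, then $\limsup_{t\to\infty}\|\Psi-b\|^2\le c(R,L,\zeta,h)/J$.*

By (i), hopping with bounded field and non-vanishing contrast requires $f$ to be at least of order $J$. By (ii), at fixed detuning it requires $h\ge1$.

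## Hopping beyond two resonators

### The trimer

Three rings in a row have equally spaced supermodes, so a resonant pump can feed the hopping directly. We take $C_{12}=C_{23}=1/\sqrt2$, which gives eigenvalues $0,\pm1$, and pump the first ring with $\mathbf f=(f,0,0)$. Define $a$ and $k$ by Eq. (5) with $\omega=\zeta$, and set

$$f_*=\frac{28\sqrt2}{3\sqrt3\,\pi}\,aE\approx2.43\sqrt\zeta.\tag{10}$$

**Theorem 3.** *Fix $L\sqrt\zeta\ge10$ and the ratio $f/f_*>1$, and put $\vartheta=\arccos(f_*/f)$. If $\zeta$ is sufficiently large, then for large non-resonant $J$ the trimer has a stable solution of period $2\pi/\Omega$, where $\Omega=J+O(1/J)$, and*

$$\Psi=\frac{\sqrt2}{3}e^{i\vartheta}\Phi_\zeta(x)\begin{pmatrix}2\cos\Omega t+\sqrt3\\ 2\sqrt2\,i\sin\Omega t\\ 2\cos\Omega t-\sqrt3\end{pmatrix}+O(\zeta^{-1/2})+O(1/J).\tag{11}$$

*The constant in the last term may depend on $\zeta$.*

This limit corresponds to a narrow linewidth at fixed physical detuning and dispersion. To leading order, the three supermodes share the power in the ratio $2:3:2$. Each end ring in turn holds the fraction $(7+4\sqrt3)/14\approx0.995$ of the energy.

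The pump does not depend on $J$. Together with Theorem 2(i), this gives a strong-coupling explanation for the power advantage of the trimer observed in Ref. [4].

### Lattices of arbitrary size

Consider a lattice with two sublattices, I and II, so that

$$C=\begin{pmatrix}0&\Gamma\\ \Gamma^T&0\end{pmatrix},$$

where $\Gamma$ is square and invertible. We normalize its smallest singular value to $\sigma_1=1$. Let $p$ and $q$ be the corresponding unit vectors, with $\Gamma q=p$ and $\Gamma^Tp=q$.

We pump only the first ring of sublattice I, with amplitude $f$. With $e_1$ the first coordinate vector, define

$$\beta=\frac fJ\,\Gamma^{-1}e_1,\qquad h=\frac12\sum_jq_j^2\beta_j^2,\qquad \gamma=\frac12\sum_j(p_j^4+q_j^4).\tag{12}$$

**Theorem 4.** *Suppose that all other singular values of $\Gamma$ exceed $3$, and that $p_1^2,q_1^2\ge5/6$. Fix $L$ and $h>1$, and use Eq. (7). If $\zeta$ is sufficiently large, then for large non-resonant $J$ there is a stable solution of period $2\pi/\Omega$, where $\Omega=J+O(1/J)$, and*

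$$\begin{aligned}\Psi_{\rm I}&=\sqrt{8/(3\gamma)}\;e^{i\vartheta}\Phi_\omega\,p\cos\Omega t+O(1/J),\\ \Psi_{\rm II}&=i\beta+i\sqrt{8/(3\gamma)}\;e^{i\vartheta}\Phi_\omega\,q\sin\Omega t+O(1/J).\end{aligned}\tag{13}$$

Since $q\cdot\beta=p_1f/J\ne0$, any $h>1$ can be reached by raising the pump.

The hypotheses hold for a chain of any even length $N\ge4$ with links proportional to $\eta,1,\dots,1,\eta$, provided that

$$0<\eta\le\Delta/5,\qquad \Delta=2\sin\frac{\pi}{2N-2}.$$

The two distinguished rings are then the ends of the chain. To leading order, each in turn receives at least the fraction $1-\eta^2/(\Delta-\eta)^2$ of the soliton energy. This fraction is at least $15/16$ and tends to one as $\eta\to0$.

## Conclusion

We have proved that soliton hopping occurs as a stable periodic solution of the coupled Lugiato-Lefever equations. The transfer is asymptotically complete in the dimer, needs only a coupling-independent pump in the trimer, and extends across chains of arbitrary even length.

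The results have the following limits. The rings are identical, the coupling is independent of the mode number, and we give no numerical value for the required size of $J$. The dimer state (9) has no soliton at the pump frequency, so it differs from the branch simulated in Refs. [1,4], whose peak intensity is comparable to $J$. Its threshold is high for the gigahertz couplings of Ref. [1], which makes devices with smaller $J$ the natural candidates. How to reach these states by a laser scan remains open.

# Supplementary Information

## S1. From averaged solitons to exact periodic orbits

Let $U_*$ be a smooth, even, non-constant steady state of Eq. (3). Assume that it lies in the eigenspaces of $C$ with eigenvalues in $\{0,\pm1\}$, and that $Z=iCU_*\ne0$.

Equation (3) is invariant under translations and under $U\mapsto e^{i\theta C}U$. The linearization $\mathcal L=\mathcal D+D\bar G(U_*)$ therefore annihilates $\partial_xU_*$ and $Z$, and commutes with $e^{2\pi iC}$. Spectra of real-linear operators refer to their complexifications.

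**Theorem S1.** *Suppose that $0$ is an eigenvalue of $\mathcal L$ of algebraic multiplicity two, and that all other eigenvalues have negative real part. For large non-resonant $J$, Eq. (1) has a stable solution of period $2\pi/\Omega$, with $\Omega=J+O(1/J)$ and $\Psi=b+e^{i\Omega tC}U_*+O(1/J)$ in $H^1$, uniformly in $t$.*

The difficulty is that interband scattering remains resonant at arbitrarily high mode numbers, so the linearized flow need not converge in norm. That scattering conserves photon number, however, and cannot offset the loss. The following lemma makes this precise.

### The linearized flow

We use the norm $\|W\|_{H^s}^2=\|W\|^2+\|\partial_x^sW\|^2$, with integer $s\ge1$.

**Lemma.** *Let $\Omega_n\to\infty$, $\varrho(\Omega_n)\to\infty$ and $\nu_n\to0$. Let $U_n(t)\to U_*$ in $H^s$, uniformly on $[0,T+1]$. Denote by $S_n(t)$ the solution operator of Eq. (2) linearized along $U_n$. For $t_n\in[T,T+1]$,*

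$$\limsup_n\|S_n(t_n)-e^{t_n\mathcal L}\|_{H^s\to H^s}\le2e^{-T}.\tag{S1}$$

*For every continuous linear functional $\ell$, also $\ell S_n(t)\to\ell e^{t\mathcal L}$ in norm, uniformly on $[0,T+1]$.*

*Proof.* Since $H^s$ is an algebra, Gronwall's inequality lets us replace $U_n$ by $U_*$ and $\nu_n$ by $0$, with error $o(1)$ in operator norm. The equation becomes

$$\partial_tW=\mathcal DW+iPW+iM\bar W,$$

$$P=2e^{-i\tau C}\operatorname{diag}(|\psi_j|^2)e^{i\tau C},\qquad M=e^{-i\tau C}\operatorname{diag}(\psi_j^2)e^{-i\tau C},$$

where $\tau=\Omega_nt$ and $\psi=b+e^{i\tau C}U_*$. The matrix $P$ is Hermitian, and $M=\sum_{\xi\in\Lambda}M_\xi(x)e^{i\xi\tau}$. The coefficients are smooth, so $S_n(t)$ is bounded on every Sobolev space, uniformly in $n$.

*(a) Fixed data.* For smooth $W$, integrating the oscillating terms by parts in Duhamel's formula gives $S_n(t)W-e^{t\mathcal L}W=O(1/\Omega_n)$. By density, the difference tends to zero for every $W\in H^s$, uniformly in $t$.

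*(b) Weakly vanishing data.* Let $W_n\rightharpoonup0$ in $H^s$. By compact embedding, $S_n(t)W_n\to0$ in $H^{s-1}$, uniformly in $t$. Hence $X=e^t\partial_x^sS_n(t)W_n$ satisfies, in $L^2$,

$$\partial_tX=i(\partial_x^2-\zeta+P)X+iM\bar X+o(1).$$

Because $P$ is Hermitian,

$$\frac{d}{dt}\|X\|^2=2\operatorname{Re}\int i\bar X^TM\bar X\,dx+o(1).$$

Write $X=e^{it\partial_x^2}Y$. Both $Y$ and $\partial_tY$ are bounded in $L^2$. With $d=(2\pi/L)^2$, the spatial integral is a constant times

$$\sum_{\xi,m}\ \sum_{\mu+\mu'=m}\bar Y_\mu^T\hat M_\xi(m)\bar Y_{\mu'}\,e^{i\alpha t},\qquad 2\alpha=d(\mu-\mu')^2+dm^2+2\xi\Omega_n.$$

We claim that its time integral tends to zero. Since $\sum_m|\hat M_\xi(m)|<\infty$, dominated convergence reduces the claim to a single pair $(\xi,m)$.

If $\xi\ne0$, then $2|\alpha|\ge\min(\varrho(\Omega_n)-dm^2,\,2|\xi|\Omega_n)\to\infty$. Integration by parts and the Cauchy–Schwarz inequality prove the claim.

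If $\xi=0$, the terms with $|\mu|\le\mu_0$ tend to zero because $X\to0$ in $H^{-1}$. The other terms contribute $O(\mu_0^{-2})$ after integration by parts. Letting $\mu_0\to\infty$ proves the claim.

It follows that

$$\limsup_n\|S_n(t_n)W_n\|_{H^s}\le e^{-T}\limsup_n\|W_n\|_{H^s}.\tag{S2}$$

The same argument applies to $e^{t\mathcal L}$, which contains only the $\xi=0$ term.

*(c) General data.* Along a subsequence, any sequence of unit vectors is a fixed vector plus a weakly vanishing sequence of asymptotic norm at most one. Apply (a) to the first part and (b) to the second. This gives both assertions. ∎

Estimate (S2) also shows that $e^{t\mathcal L}$ has essential norm at most $e^{-t}$, so the semigroup is quasi-compact. A quasi-compact semigroup is the sum of finitely many terms, belonging to the eigenvalues with non-negative real part, and an exponentially decaying remainder [13, Theorem V.3.7]. Under the hypothesis of Theorem S1, therefore,

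$$e^{t\mathcal L}\to\Pi\quad\text{in operator norm as }t\to\infty,\tag{S3}$$

where $\Pi$ is the spectral projection onto $\operatorname{span}(\partial_xU_*,Z)$.

On even functions, $\Pi W=\ell(W)Z$ for a functional $\ell$. It satisfies $\ell(Z)=1$ and $\ell e^{t\mathcal L}=\ell e^{2\pi iC}=\ell$.

### Existence

We work with even functions in $H^5$. We first prescribe $\Omega$ and treat $\nu$ as unknown.

Fix a large $T_0$, and choose a multiple $T\in[T_0,T_0+1]$ of $2\pi/\Omega$. Let $U(t)$ solve Eq. (2) with $U(0)=U_0$ and $\nu=\hat\nu/T$. Define

$$\mathcal G(U_0,\hat\nu)=\left(e^{i\Omega TC}U(T)-U_0,\ \ \frac1T\int_0^T\ell(U(t)-U_*)\,dt\right).$$

A zero of $\mathcal G$ gives a $T$-periodic solution of Eq. (1).

At $(U_*,0)$ we have $U(t)=U_*+O(1/\Omega)$. To see this, subtract $\Omega^{-1}$ times the zero-mean primitive of $G(\tau,U_*)-\bar G(U_*)$ and apply Gronwall's inequality. Hence $\mathcal G(U_*,0)=O(1/\Omega)$.

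The derivative $\partial U(t)/\partial\hat\nu$ tends to $tZ/T$, by the integration by parts used in (a). By the Lemma, $D\mathcal G(U_*,0)$ therefore differs from

$$\mathcal M(W,\hat\nu)=\big((\Pi-1)W+\hat\nu Z,\ \ \ell(W)+\hat\nu/2\big)$$

by at most $2e^{-T_0}+\|e^{T\mathcal L}-\Pi\|+o(1)$.

The operator $\mathcal M$ is independent of $T$ and invertible. Applying $\ell$ to its first component determines $\hat\nu$, applying $1-\Pi$ determines $(1-\Pi)W$, and its second component determines $\ell(W)$.

By (S3), we can fix $T_0$ so that the difference is below $1/(4\|\mathcal M^{-1}\|)$ for large non-resonant $\Omega$. The second derivatives of $\mathcal G$ near $(U_*,0)$ are bounded uniformly in $\Omega$. Thus $\mathrm{id}-\mathcal M^{-1}\mathcal G$ is a contraction on a ball whose radius is independent of $\Omega$. Its unique fixed point has $\nu=O(1/\Omega)$ and $U(t)=U_*+O(1/\Omega)$ for all $t$.

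Equation (1) is autonomous, so $e^{2\pi iC}U(t+2\pi/\Omega)$ also solves Eq. (2). This solution starts in the same ball. It satisfies the same integral condition, because $\ell e^{2\pi iC}=\ell$ and $\ell(U(t))$ is $T$-periodic. By uniqueness it equals $U(t)$, so $\Psi$ has period $2\pi/\Omega$.

Now prescribe a large non-resonant $J$. The function $\varrho$ is Lipschitz, so the construction applies to all $\Omega\in[J-1,J+1]$, with one common value of $\Omega T/2\pi$. The fixed point depends continuously on $\Omega$. The intermediate value theorem then gives $\Omega+\nu(\Omega)=J$.

### Stability

Let $\mathcal P$ be the time-$T$ map of Eq. (1) on $H^1$. It is smooth, and it fixes the surface $\mathcal T$ of space and time shifts of the periodic solution. This surface is $C^2$ because the solution lies in $H^5$.

By the Lemma with $s=1$ and (S3), we may also choose $T_0$ so that $D\mathcal P(\Psi(0))=e^{i\Omega TC}S(T)$ is as close to $\Pi$ as we wish. Its spectrum outside the disc of radius $1/2$ then has total multiplicity two.

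The vectors $\partial_x\Psi(0)$ and $\partial_t\Psi(0)$ are eigenvectors with multiplier one. They are non-zero and have opposite parity, so they exhaust this part of the spectrum. On the complementary invariant subspace, choose an equivalent norm in which $D\mathcal P$ contracts by the factor $2/3$.

Write a point near $\Psi(0)$ as $y+w$, with $y\in\mathcal T$ and $w$ in that subspace. Taylor's formula gives $\mathcal P(y+w)=y'+w'$, with $\|w'\|\le\frac34\|w\|$ and $\|y'-y\|\le c\|w\|$. Iteration gives exponential convergence to a point of $\mathcal T$. Flowing for a finite time extends this to a neighbourhood of the whole orbit. This proves Theorem S1. ∎

## S2. Stability of the dimer and lattice solitons

### The reduced equations

The dimer is the case $p=q=1$ of the lattice. Take $b=(0,i\beta)$, $F=0$ and $U=u\,(p,q)+v\,(p,-q)$. Then

$$b+e^{i\tau C}U=\big(p\,(ue^{i\tau}+ve^{-i\tau}),\ \ i\beta+q\,(ue^{i\tau}-ve^{-i\tau})\big).$$

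The nonlinearity contains only the harmonics $0,\pm1,\pm2,\pm3$ of $\tau$. All other eigenvalues of $C$ exceed $3$ in modulus. Hence Eq. (3) preserves this two-band subspace, and $\mathcal L$ does not couple it to the other bands.

The coefficients of $e^{i\tau}$ in $\mathcal N$ on the two sublattices are

$$p_j^3(|u|^2+2|v|^2)u\qquad\text{and}\qquad q_j^3(|u|^2+2|v|^2)u+q_j\beta_j^2(2u+\bar v).$$

Projecting onto $(p,q)$ gives Eq. (6) with the constants (12). The equation for $v$ follows in the same way. Since $ihe^{-2i\vartheta}=1-ig$, Eq. (8) is a steady state.

### Spectral facts about the profile

Define

$$A_\theta=-\partial_x^2+\omega-2\theta\Phi_\omega^2.$$

We have $A_1\Phi=0$ and $\Phi>0$, so $A_1\ge0$. Therefore

$$A_\theta=\theta A_1+(1-\theta)A_0\ge(1-\theta)\,\omega\qquad(0\le\theta\le1).\tag{S4}$$

Rescale so that $a=1$, and put $m=1-k^2$ and $r=\sqrt{1-m+m^2}$. The quantity $\omega L^2=4K^2(1+m)$ increases with $k$ and is about $93.8$ at $m=10^{-3}$. Thus $\omega L^2\ge100$ implies $m<10^{-3}$ and $E<1.0022$.

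Direct substitution and Sturm's oscillation theory give three facts.

- The antiperiodic function $\mathrm{sn}$ satisfies $A_1\mathrm{sn}=\mathrm{sn}$ and has one zero per period. Hence $A_1\ge1$ on periodic functions orthogonal to $\Phi$.
- On odd functions, $A_3\ge0$, with kernel spanned by $\Phi'$.
- The two lowest even eigenfunctions of $A_3$ are $1-(1+k^2\mp r)\,\mathrm{sn}^2$, with eigenvalues $k^2-2\mp2r$. The first is negative. The second is at least $1-2m>0.998$.

The ground state of $A_3$ is proportional to $\chi=\mathrm{dn}^2-m/(1+m+r)$. It satisfies $0<\chi\le\mathrm{dn}^2$ and $\chi\ge\mathrm{dn}^2-m/2$. Over one period,

$$\int\mathrm{dn}=\pi,\quad\int\mathrm{dn}^2=2E,\quad\int\mathrm{dn}^3=\frac\pi2(1+m),\quad\int\mathrm{dn}^4=\frac43(1+m)E-\frac23mK.$$

The squared overlap of the normalized functions $\chi$ and $\Phi$ is therefore

$$\rho\ge\frac{3\pi^2}{32(1+m)E^2}>0.92.\tag{S5}$$

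Let $\Pi_\chi$ and $\Pi_\Phi$ be the orthogonal projections onto these functions. On even functions,

$$A_3\ge0.998-4\Pi_\chi.\tag{S6}$$

### Proof of Theorem 1

Perturb Eq. (8) by $\delta u=e^{i\vartheta}(X+Y)$ and $\delta v=e^{i\vartheta}(X-Y)$. The equations for $X$ and $Y$ decouple, and both take the form

$$\partial_ty_1=M_1y_2,\qquad\partial_ty_2=-2y_2-M_2y_1.$$

| Perturbation | $(y_1,y_2)$ | $M_1$ | $M_2$ |
|---|---|---|---|
| In phase | $(\operatorname{Re}X,\operatorname{Im}X)$ | $A_1-2g$ | $A_3$ |
| Out of phase | $(\operatorname{Im}Y,-\operatorname{Re}Y)$ | $A_{1/3}-2g$ | $A_1$ |

The in-phase problem is that of the scalar parametrically driven soliton [9]. In both cases $M_1$ is invertible, and the eigenvalues are $\lambda=-1\pm\sqrt{1-z}$, where

$$M_2y_1=zM_1^{-1}y_1.\tag{S7}$$

If $z>0$, then $\operatorname{Re}\lambda<0$. If $z=0$, then $\lambda=0$ or $\lambda=-2$.

*Out-of-phase perturbations and odd in-phase perturbations.* In both cases $M_1>0$ and $M_2\ge0$, so $z\ge0$. The kernel of $M_2$ is spanned by $y_0=\Phi$ in the first case and by $y_0=\Phi'$ in the second. A Jordan chain at $\lambda=0$ would require $\langle y_0,M_1^{-1}y_0\rangle=0$, which is impossible. Each case thus contributes one simple zero eigenvalue.

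*Even in-phase perturbations.* Now $M_1$ and $M_2$ each have exactly one negative direction. In units with $a=1$, the hypothesis gives $2g\le\omega/20<0.0501$. Also

$$-M_1^{-1}\ge\frac{\Pi_\Phi}{2g}-\frac{1-\Pi_\Phi}{1-2g}.$$

With $z_0=2/5$, Eq. (S6) yields

$$B:=M_2-z_0M_1^{-1}\ \ge\ 8.9\,\Pi_\Phi+0.57\,(1-\Pi_\Phi)-4\Pi_\chi.$$

For a positive definite operator $D$ and a unit vector $\hat\chi$, the operator $D-4\Pi_\chi$ is positive definite exactly when $4\langle\hat\chi,D^{-1}\hat\chi\rangle<1$. By (S5),

$$4\left(\frac{\rho}{8.9}+\frac{1-\rho}{0.57}\right)<0.98.$$

Hence $B>0$.

Equation (S7) now says that $1+(z_0-z)\mathcal K$ is singular, where $\mathcal K=B^{-1/2}M_1^{-1}B^{-1/2}$. This operator is compact and self-adjoint, with exactly one negative eigenvalue. So every $z$ is real, and exactly one value $z_-$ lies below $z_0$.

Moreover, $M_2-zM_1^{-1}\ge0$ for $z_-\le z\le z_0$. Since $M_2$ has a negative direction, $z=0$ lies outside this interval. Therefore $z_->0$, and all eigenvalues in this sector have negative real part.

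Theorem S1 now gives Theorem 1. ∎

### Proof of Theorem 4

For large $\zeta$, the preceding argument covers the two occupied bands. On the remaining bands, $\mathcal L=-1-i\mathcal H$, where $\mathcal H$ is symmetric for the real inner product and has the quadratic form

$$\mathcal H[W]=\int\Big(|\partial_xW|^2+\zeta|W|^2-\Big\langle\sum_j\big(2|\psi_j|^2|w_j|^2+\operatorname{Re}\bar\psi_j^2w_j^2\big)\Big\rangle_\tau\Big)dx.$$

Here $w=e^{i\tau C}W$, and $\psi$ is the leading term of Eq. (13). The flow of $-i\mathcal H$ conserves this form. If the form is positive definite, all eigenvalues in this block have $\operatorname{Re}\lambda=-1$.

Since $w_{\rm I}\perp p$, we have $|w_{{\rm I},1}|^2\le(1-p_1^2)|w_{\rm I}|^2$. Also $p_j^2\le1/6$ for $j\ne1$. Therefore

$$\sum_jp_j^2|w_{{\rm I},j}|^2\le\tfrac13|w_{\rm I}|^2,$$

and the same holds for $q$ and $w_{\rm II}$.

The difference $|w_{\rm I}|^2-|w_{\rm II}|^2$ contains only the frequencies $\pm2\sigma_j$, with $\sigma_j>3$ the other singular values. It follows that

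$$\big\langle\cos^2\tau\,|w_{\rm I}|^2+\sin^2\tau\,|w_{\rm II}|^2\big\rangle_\tau=\tfrac12|W|^2.$$

Terms containing the fixed background $\beta$ are $O(\sqrt\omega)|W|^2$, because $\Phi\le\sqrt\omega$. The averaged term in $\mathcal H$ is thus at most

$$\left(3\cdot\frac{8}{3\gamma}\cdot\frac13\cdot\frac12\,\Phi^2+O(\sqrt\omega)\right)|W|^2.$$

Using $\gamma\ge25/36$, $\zeta\ge\omega$ and (S4), we obtain

$$\mathcal H\ge A_{24/25}-O(\sqrt\omega)\ge\omega/25-O(\sqrt\omega).$$

This is positive for large $\zeta$, so Theorem S1 applies. ∎

*The chain.* Here $\Gamma$ is triangular with non-zero diagonal, hence invertible. Without the end links there are two zero modes, and the eigenvalues of the inner chain have modulus at least $\Delta$. The end links form a perturbation of norm $\eta$. Before normalization, Weyl's inequality therefore gives $\sigma_1\le\eta$ and $\sigma_2\ge\Delta-\eta\ge4\eta$.

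The eigenvalue equation on the inner rings bounds the inner part of the unit eigenvector $(p,q)/\sqrt2$ by $\eta/(\Delta-\eta)$. Mirror symmetry then gives $p_1^2=q_1^2\ge1-\eta^2/(\Delta-\eta)^2$.

## S3. The trimer soliton

We prove Theorem 3 by continuing a conservative soliton to weak loss, as was done for a single ring in Ref. [14].

Take $b=0$ and $F=(f,0,0)$. Let $(c,u,v)$ be the coordinates of $U$ in the orthonormal basis $e_0=(1,0,-1)/\sqrt2$, $e_\pm=(1,\pm\sqrt2,1)/2$. Averaging gives

$$\Big\langle\sum_j|\Psi_j|^4\Big\rangle_\tau=\tfrac12|c|^4+\tfrac38\big(|u|^4+|v|^4+4|u|^2|v|^2\big)+|c|^2\big(|u|^2+|v|^2\big)+\operatorname{Re}(uv\bar c^2).$$

The averaged nonlinearity $n(U)$ is half the derivative of this expression with respect to $\bar U$:

$$n_c=\tfrac12\big(|c|^2+|u|^2+|v|^2\big)c+\tfrac12uv\bar c,\qquad n_u=\tfrac38\big(|u|^2+2|v|^2\big)u+\tfrac12|c|^2u+\tfrac14c^2\bar v.$$

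The component $n_v$ follows by exchanging $u$ and $v$.

Rescale $U$, $x$ and $t$ so that the detuning is one. Equation (3) becomes

$$\partial_tU=-i\mathcal E'(U)-\varepsilon(U-\phi e_0),\qquad\mathcal E'(U)=-\partial_x^2U+U-n(U),\tag{S8}$$

where $\varepsilon=1/\zeta$. Both $\phi=f/\sqrt{2\zeta}$ and the ring length $L\sqrt\zeta$ are fixed. In this section the inner product is real.

### The conservative soliton

The unit vector $e=(\sqrt3,\sqrt2,\sqrt2)/\sqrt7$ satisfies $n(e)=\frac9{14}e$. Hence

$$U_0=\frac{2\sqrt7}{3}\,\Phi_1\,e$$

solves $\mathcal E'(U_0)=0$. The derivatives of $n$ at $e$, in real and imaginary directions respectively, are

$$\frac1{28}\begin{pmatrix}30&6\sqrt6&6\sqrt6\\6\sqrt6&21&15\\6\sqrt6&15&21\end{pmatrix},\qquad\frac1{28}\begin{pmatrix}10&2\sqrt6&2\sqrt6\\2\sqrt6&15&-3\\2\sqrt6&-3&15\end{pmatrix}.$$

They share the eigenvectors $e$, $e'\propto(2\sqrt2,-\sqrt3,-\sqrt3)$ and $e''\propto(0,1,-1)$. The Hessian $\mathcal H_0=\mathcal E''(U_0)$ therefore splits into scalar operators:

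| Direction | Real part | Imaginary part |
|---|---|---|
| $e$ | $A_3$ | $A_1$ |
| $e'$ | $A_{2/3}$ | $A_{2/9}$ |
| $e''$ | $A_{1/3}$ | $A_1$ |

Its kernel is spanned by $iU_0$, $\partial_xU_0$ and $iCU_0$.

By (S5) and (S6), $A_3$ is positive definite on even functions orthogonal to $\Phi$. The function $A_3^{-1}\Phi$ is orthogonal to that subspace with respect to the form of $A_3$. Since $A_3$ has a negative direction, it follows that

$$\langle\Phi,A_3^{-1}\Phi\rangle<0.\tag{S9}$$

### The steady state with loss

Restrict to even functions with $u=v$. There the kernel of $\mathcal H_0$ is spanned by $iU_0$. Write $U=e^{i\vartheta}(U_0+W)$ with $W\perp iU_0$.

The implicit function theorem solves the part of the steady equation orthogonal to $e^{i\vartheta}iU_0$, and gives $W(\vartheta,\varepsilon)=O(\varepsilon)$. Phase invariance implies $\langle iU,\mathcal E'(U)\rangle=0$. The remaining equation is therefore the power balance

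$$\|U\|^2=\phi\operatorname{Re}\int c\,dx.$$

At $\varepsilon=0$, the integrals in S2 reduce it to $\cos\vartheta=f_*/f$, with $f_*$ given by Eq. (10). The root with $0<\vartheta<\pi/2$ is simple. It continues to a smooth steady state $U_\varepsilon=e^{i\vartheta}U_0+O(\varepsilon)$.

### Its spectrum

The linearization is $-\varepsilon-i\mathcal H_\varepsilon$, where $\mathcal H_\varepsilon=\mathcal E''(U_\varepsilon)$. After removal of the constant phase, $\mathcal H_\varepsilon$ is a bounded $O(\varepsilon)$ perturbation of $\mathcal H_0$. Parity in $x$ and the exchange $u\leftrightarrow v$ split the problem into four invariant sectors.

One sector has $\mathcal H_0>0$. Each of the other three contains one of the kernel vectors, and $-i\mathcal H_0$ has there a single Jordan block of size two at zero. The chains end at length two because the following quantities are non-zero:

$$\langle\Phi,A_3^{-1}\Phi\rangle,\qquad\langle\Phi',A_1^{-1}\Phi'\rangle,\qquad\langle\Phi,A_{1/3}^{-1}\Phi\rangle.$$

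On the invariant complement of each block, which is its symplectic complement, $\mathcal H_0$ is positive definite. For the phase block this uses the positivity of $A_3$ on even functions orthogonal to $\Phi$. For the other two, $\mathcal H_0\ge0$ and the complement excludes the kernel.

The spectral projections vary by $O(\varepsilon)$, so this positivity persists for small $\varepsilon$. Outside the three blocks, all eigenvalues of the linearization thus have real part $-\varepsilon$.

Within each block, the eigenvalues of the Hamiltonian operator $-i\mathcal H_\varepsilon$ form a pair of opposite sign. In the blocks of $\partial_xU_0$ and $iCU_0$, symmetry forces the linearization to have a zero eigenvalue. Its eigenvalues there are therefore $0$ and $-2\varepsilon$.

For the phase block, Eq. (S8) and phase invariance give

$$\mathcal H_\varepsilon(iU_\varepsilon)=i\mathcal E'(U_\varepsilon)=-\varepsilon(U_\varepsilon-\phi e_0).$$

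Consequently,

$$\langle iU_\varepsilon,\mathcal H_\varepsilon iU_\varepsilon\rangle=-\varepsilon\phi\sin\vartheta\int c_0\,dx+O(\varepsilon^2),$$

where $c_0>0$ is the first component of $U_0$.

Project $iU_\varepsilon$ and $e^{i\vartheta}(A_3^{-1}\Phi)e$ onto this block and use them as a basis. The first diagonal entry of the form $\mathcal H_\varepsilon$ is negative and of exact order $\varepsilon$. The second is negative and of order one, by (S9). The off-diagonal entry is $O(\varepsilon)$.

The form is therefore negative definite on the block, and both eigenvalues of the linearization have real part $-\varepsilon$. Theorem S1 applies. Returning to the ring basis and the original units gives Eq. (11). ∎

## S4. Lower bounds on the dimer pump

We prove Theorem 2. The constants below depend only on the quantities listed there.

*(i)* Put $s_\pm=(\Psi_1\pm\Psi_2)/\sqrt2$. Then

$$\partial_ts_\pm=-[1+i(\zeta\mp J)]s_\pm+i\partial_x^2s_\pm+\tfrac i2\big[(|s_\pm|^2+2|s_\mp|^2)s_\pm+s_\mp^2\bar s_\pm\big]+\frac f{\sqrt2}.$$

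Suppose that $\zeta\le0$, so that $|\zeta-J|\ge J$. For $\zeta>0$, exchange the roles of $s_+$ and $s_-$. With $I=\int s_-^2\bar s_+^2\,dx$ and $y=\int s_+\,dx$,

$$\frac d{dt}\|s_+\|^2=-2\|s_+\|^2+\operatorname{Re}(iI)+\sqrt2f\operatorname{Re}y.$$

The $H^1$ bound controls the dispersive terms after one integration by parts, and gives

$$\dot I=-4iJI+O(1+f),\qquad\operatorname{Im}\dot y=-(\zeta-J)\operatorname{Re}y+O(1).$$

The detuning cancels in the first identity, and the real pump drops out of the second. Solving these identities for $I$ and $\operatorname{Re}y$, we find

$$\frac d{dt}\left[\|s_+\|^2+O\!\left(\frac{1+f}J\right)\right]=-2\|s_+\|^2+O\!\left(\frac{1+f}J\right).$$

Hence $\limsup\|s_+\|^2=O((1+f)/J)$. The claim follows from $\|\Psi_1\|^2-\|\Psi_2\|^2=2\operatorname{Re}\int\bar s_+s_-\,dx$.

*(ii)* Put $w=\Psi-b=e^{iJtC}U$. Since $|b_2|^2=2h$,

$$\frac d{dt}\|w\|^2\le-2\|w\|^2+4h\|w_2\|^2+\mathcal R,$$

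where $\mathcal R$ consists of integrals linear or cubic in $w_2$ and $\bar w_2$.

At fixed $U$, the function $w_2$ contains only the harmonics $e^{\pm iJt}$. Thus $\mathcal R$ has zero mean, and $\|w_2\|^2$ has mean $\|w\|^2/2$. The coefficients of the oscillating terms have bounded time derivatives, because $U$ is bounded in $H^1$ and $\partial_tU$ in $H^{-1}$. Integrating these terms by parts gives

$$\frac d{dt}\left[\|w\|^2+O(1/J)\right]\le-2(1-h)\|w\|^2+O(1/J).$$

For $h<1$, this proves the claim. ∎
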